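\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\title{Murphy's law for the universal spaces of parameters\\ of Grassmann and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the theory of $(2n,k)$-manifolds, the orbit space of a torus action is modelled on a universal space of parameters. For the Grassmann manifolds $G_{n,2}$ this is the moduli space of stable pointed rational curves. We determine what replaces it for $G_{n,k}$, $k\geq 3$, and for the complete flag manifolds. The smallest universal space is Kapranov's Chow quotient. We prove that, as $n$ grows, its singularities are, up to smooth factors, exactly the singularities of reduced pure-dimensional varieties defined over number fields. In particular, the Chow quotient is not normal for large $n$. We also prove that no other choice of a universal space restores the homology known for $k=2$. For large $n$, every universal space which is a closed orientable manifold has a large odd Betti number, and every smooth projective one contains any prescribed torsion.
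\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to describe the local structure, and to bound from below the homology, of the universal spaces of parameters for the two main families in the theory of $(2n,k)$-manifolds of Buchstaber and Terzi\'c~\cite{BT1}. These are the complex Grassmann manifolds $G_{n,k}$ and the complete flag manifolds $Fl_n$.

Let $M$ be one of these manifolds, $T$ the compact torus acting effectively on it, and $\Delta$ the moment polytope. A dense part of $M/T$ is the product of the interior of $\Delta$ with the space of parameters $F$ of the main stratum. A universal space of parameters is a compactification $\F$ of $F$ which presents the whole of $M/T$ as a quotient of $\Delta\times\F$. In~\cite{BT1} such spaces are exhibited for $G_{4,2}$, $G_{5,2}$ and $Fl_3$, and the same approach is proposed for all Grassmann and flag manifolds.

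For $G_{n,2}$ this program has been carried out in~\cite{BT2,BT3}. Here $\F=\overline{\mathcal M}_{0,n}$ is a smooth manifold whose homology is torsion free and lies in even degrees~\cite{Keel}. This homology is the input for the computations on the orbit spaces in~\cite{IT}. In general, the Chow quotient $\Ch$ of $M$ by the algebraic torus is a universal space. This goes back to Goresky and MacPherson~\cite{GM}, was observed by S\"u\ss~\cite{Su}, and has recently been worked out in detail by Sergeev and Malygin~\cite{SM}. Every universal space maps onto $\Ch$ (Proposition~\ref{minimal}). Two questions remain. What does $\Ch$ look like for $k\geq 3$? Can a larger universal space be as simple as $\overline{\mathcal M}_{0,n}$?

Our main result, Theorem~\ref{main}, answers the first question locally. For each fixed $k\geq 3$, and also for the flag manifolds, \emph{every singularity of a reduced pure-dimensional variety over a number field occurs on $\Ch$, up to a smooth factor, for all large $n$.} No other singularity can occur, so this is a complete list. It follows that for large $n$ the Chow quotient is not normal, not Cohen--Macaulay and not locally irreducible. Every normal singularity over a number field occurs on its normalization.

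The second question has a negative answer. If $n$ is large, every closed orientable topological manifold which is a universal space has an odd Betti number exceeding any given bound (Theorem~\ref{top}). If the universal space is a smooth projective variety, then any given finite abelian group is a summand of its fourth cohomology group (Theorem~\ref{alg}).

The closest earlier results rest on Mn\"ev's universality theorem~\cite{Mn}. Lafforgue~\cite{Laf} proved that the spaces of parameters of the matroid \emph{strata} of $G_{n,3}$ have arbitrary singularities. Keel and Tevelev~\cite{KT} carried this over to the \emph{boundary strata} of the Chow quotient. Vakil~\cite{Va} gave such statements the name Murphy's law. These results concern subschemes of $\Ch$ and do not describe the local rings of $\Ch$ itself. Since $\Ch$ is an irreducible rational variety, the law cannot even hold for it in their form. To our knowledge it was not known whether $\Ch$ is always normal.

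The proof has two steps. First, every reduced pure-dimensional singularity occurs on a blow-up of an affine space. This uses the change of variables from Tougeron's implicit function theorem~\cite{To}. Second, if the points of a suitable plane configuration are doubled, then an open part of the blow-up along its realization scheme is an open part of $\Ch$. The doubling forces all the vanishing Pl\"ucker coordinates to vanish at the same rate. The values of $n$ which arise are large, and we do not determine the least $n$ for which normality fails.

\section{The key examples and their plane configurations}\label{examples}

Throughout, $M$ is either $G_{n,k}$ with $3\leq k\leq n-2$, or $Fl_n$ with $n\geq 5$. The algebraic torus $H=(\C^*)^n/\C^*$ and its compact subtorus $T$ act effectively on $M$. We embed $M$ in $\C P^N$ by the Pl\"ucker coordinates $p_I$. For $Fl_n$ we take the Segre product of the Pl\"ucker embeddings of all members of the flag. The moment map $\mu:M\to\Delta$ has as its image the hypersimplex or the permutahedron.

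The main stratum $W\subset M$ is the set on which all Pl\"ucker coordinates are non-zero. The torus $H$ acts freely on $W$, and $F=W/H$. By the convexity theorem~\cite{At}, the map $\mu$ and the projection to $F$ define a homeomorphism
\[
\theta: W/T\to \operatorname{int}\Delta\times F .
\]

\subsection{Cross-ratios}
For $M=G_{n,k}$ put $m=n-k+3$, and for $L\in W$ put $L_3=L\cap\C^m$. For $M=Fl_n$ put $m=n$, and let $L_3$ be the three-dimensional member of the flag $L$. We write $m=m(M)$.

In both cases $L_3$ is the row space of a $3\times m$ matrix. Its columns are $m$ points of the projective plane, and we denote its $3\times3$ minors by $[abc]$. For five distinct labels the \emph{cross-ratio}
\begin{equation}\label{cross}
\frac{[oab]\,[ocd]}{[oac]\,[obd]}
\end{equation}
is an $H$-invariant rational function on $M$. For $G_{n,k}$ we may take $[abc]=p_{a,b,c,m+1,\ldots,n}$.

\subsection{A slice for the torus action}
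Fix a \emph{frame}, that is, four points $P_1,\ldots,P_4\in\C^2$, no three of them collinear. Let $B=(\C^2)^{m-4}$ be the space of configurations of $m$ points in $\C^2$ which begin with this frame. For $b\in B$ let $A(b)$ be the $3\times m$ matrix whose columns are these points, with a coordinate $1$ appended to each. The minors $[J]$, $|J|=3$, become polynomials on $B$. We define a smooth rational variety $\Phi$ and a map $L:B\times\Phi\to M$ as follows.
\begin{itemize}
\item For $G_{n,k}$, let $\Phi$ be the space of $(k-3)\times m$ matrices $A'$ whose first three columns are zero and whose fourth column consists of ones. Let $L(b,A')$ be the row space of $\left(\begin{smallmatrix}A(b)&0\\ A'&E\end{smallmatrix}\right)$, where $E$ is the identity matrix.
\item For $Fl_n$, let $\Phi=Fl_3\times Fl_{n-3}$. The subspace $L_3$ is the row space of $A(b)$. The first factor of $\Phi$ gives a flag in $L_3\cong\C^3$. The second gives a flag in $\C^n/L_3$, which we identify with the span of the last $n-3$ basis vectors.
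\end{itemize}

\begin{lem}\label{slice}
The map $H\times B\times\Phi\to M$, $(\tau,b,\varphi)\mapsto\tau L(b,\varphi)$, is an open embedding.
\end{lem}
\begin{proof}
A projective transformation which fixes the frame is the identity. Hence $L_3$ determines $b$ and the first $m$ coordinates of $\tau$ up to a common factor. For $G_{n,k}$ the remaining coordinates of $\tau$ are determined by the fourth column of $A'$. Then $\varphi$ is determined as well. An injective morphism of smooth complex varieties of equal dimension is an open embedding.
\end{proof}

We therefore regard rational functions on $B\times\Phi$ as invariant rational functions on $M$. A function regular at $(b,\varphi)$ is regular at $L(b,\varphi)$.

\section{The Chow quotient and its regular functions}

For $w\in W$ the orbit closure $\overline{Hw}$ is a subvariety of $\C P^N$ of dimension $q=n-1$. Its degree $D$ does not depend on $w$. A cycle $Z$ of this dimension and degree is determined by its Chow form $R_Z(\ell_0,\ldots,\ell_q)$, which is a polynomial in $q+1$ linear forms.

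\begin{defn}[\cite{Kap}]
The Chow quotient $\Ch=\Ch(M)$ is the closure of the set of cycles $\overline{Hw}$, $w\in W$, in the projective space of Chow forms, with its reduced structure.
\end{defn}

It is an irreducible projective variety over $\Q$, and its function field is $\C(M)^H$. We write $|Z|\subset M$ for the support of $Z\in\Ch$. The incidence relation $z\in|Z|$ is closed.

\begin{lem}\label{extend}
Let $Y$ be an irreducible variety, $t$ a non-zero regular function on $Y$, and $L:Y\to M$ a morphism. Suppose that every Pl\"ucker coordinate of $L$ is a power of $t$ times an invertible function. Then $y\mapsto\overline{HL(y)}$, defined for $t\neq0$, extends to a morphism $\zeta:Y\to\Ch$. Moreover, $L(y)\in|\zeta(y)|$ for all $y$.
\end{lem}
\begin{proof}
For $w\in W$, the variety $\overline{Hw}$ is the image of the fixed toric variety $\overline{H\cdot(1:\cdots:1)}$ under the diagonal matrix $w$. Hence each coefficient of its Chow form is a constant times a monomial in the coordinates of $w$. Along $Y$, each non-zero coefficient is then a power of $t$ times an invertible function. Dividing by the lowest of these powers gives $\zeta$. The last assertion holds for $t\neq0$, and therefore everywhere.
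\end{proof}

The next lemma is a local form of the morphisms from the Chow quotient to the quotients of geometric invariant theory~\cite{Kap}. We prove it directly, since we must not normalize $\Ch$.

\begin{lem}\label{regular}
Let $Z_0\in\Ch$. If an invariant rational function $f$ on $M$ is regular at some point $z\in|Z_0|$, then $f$, as a function on $\Ch$, is regular at $Z_0$.
\end{lem}
\begin{proof}
Choose linear forms $\ell_1,\ldots,\ell_q$ vanishing at $z$ whose common zero set $\Lambda$ meets $|Z_0|$ in a finite set. Choose $\ell_0$ non-zero on this set. On the neighbourhood of $Z_0$ given by $R_Z(\ell_0,\ldots,\ell_q)\neq0$ we have, for every linear form $\ell$,
\[
\frac{R_Z(\ell,\ell_1,\ldots,\ell_q)}{R_Z(\ell_0,\ell_1,\ldots,\ell_q)}=\prod_{i=1}^{D}\frac{\ell}{\ell_0}(z_i).
\]
Here $z_1,\ldots,z_D$ are the points of $Z\cap\Lambda$, counted with multiplicities. Replacing $\ell$ by $\ell+s\ell_0$, we see that the elementary symmetric functions of the numbers $(\ell/\ell_0)(z_i)$ are regular in $Z$. So are their power sums. The powers of the functions $\ell/\ell_0$ span the polynomials on the affine space $\ell_0\neq0$. Thus $\tr(G)=\sum_iG(z_i)$ is a regular function of $Z$ for every such polynomial $G$.

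Write $f=G_1/G_2$ on $M$, with polynomials $G_1,G_2$ and $G_2(z)\neq0$. Choose a polynomial $S$ which equals $1$ at $z$ and $0$ at the other points of $|Z_0|\cap\Lambda$. Then $\tr(SG_2)$ is non-zero at $Z_0$. On a general orbit closure $Z$ we have $G_1=f(Z)G_2$ identically. Hence $f=\tr(SG_1)/\tr(SG_2)$.
\end{proof}

Lemma~\ref{extend} with $t=1$ and Lemma~\ref{regular} show that $F$ is an open subset of $\Ch$. For Grassmann manifolds the following statement also results from the face maps of~\cite{Kap}.

\begin{cor}\label{crossreg}
At every point of $\Ch$, each cross-ratio~\eqref{cross} or its inverse is regular.
\end{cor}
\begin{proof}
Let $\mu_k$ be the moment map of $G_{n,k}$. For flags we take $k=3$ and compose with the projection to $G_{n,3}$. The image $\mu_k(|Z|)$ is the whole hypersimplex for $Z\in F$. By compactness the same holds for every $Z\in\Ch$.

Put $K=\{o,m+1,\ldots,n\}$. Choose $z\in|Z|$ such that $\mu_k(z)$ has coordinates $1$ on $K$, coordinates $1/2$ on $\{a,b,c,d\}$, and $0$ elsewhere. The non-zero Pl\"ucker coordinates of this $k$-plane have the form $p_{K\cup e}$, where $e$ is a pair in $\{a,b,c,d\}$. If these pairs met one another, they would have a common element or would all omit one element. Both alternatives contradict the value of $\mu_k(z)$.

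So one of the products $[oab][ocd]$, $[oac][obd]$, $[oad][obc]$ is non-zero at $z$. By the Pl\"ucker relation, at least two of them are non-zero. Thus~\eqref{cross} or its inverse is regular at $z$, and Lemma~\ref{regular} applies.
\end{proof}

\section{The smallest universal space of parameters}

We use the sixth axiom of~\cite{BT1} in the form which it takes in the later papers~\cite{BT2,SM}.

\begin{defn}
A \emph{universal space of parameters} for $M$ is a compact Hausdorff space $\F$ which contains $F$ as an open dense subset, and for which $\theta^{-1}$ extends to a continuous map $\Theta_\F:\Delta\times\F\to M/T$.
\end{defn}

We recall the description of the limits of translates of a projective toric variety, see~\cite{KSZ1,KSZ2,Kap}. The components of a cycle $Z\in\Ch$ are closures of orbits of dimension $n-1$. Their moment polytopes form a subdivision of $\Delta$, and the components are glued in the same way as these polytopes. The multiplicity of a component is the order of the stabilizer of its dense orbit. Consequently, $\mu:|Z|/T\to\Delta$ is a bijection, and $Z$ is determined by $|Z|$.

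\begin{prop}\label{minimal}
The Chow quotient is a universal space of parameters. For any universal space $\F$, the identity map of $F$ extends to a continuous surjection $\kappa:\F\to\Ch$.
\end{prop}
\begin{proof}
The first statement is known~\cite{GM,Su,SM}, and we recall the argument. The map $\{(z,Z):z\in|Z|\}/T\to\Delta\times\Ch$ is a continuous bijection of compact Hausdorff spaces. Its inverse, followed by the projection to $M/T$, is $\Theta_\Ch$. Note that $\Theta_\Ch(\Delta\times\{Z\})=|Z|/T$.

Let $\Gamma$ be the closure of $F$ in $\F\times\Ch$. By density, $\Theta_\F(x,f)=\Theta_\Ch(x,Z)$ for all $(f,Z)\in\Gamma$ and $x\in\Delta$. Hence $f$ determines $|Z|$, and so it determines $Z$. Thus $\Gamma\to\F$ is a continuous bijection of compact Hausdorff spaces, and $\Gamma$ is the graph of the required map.
\end{proof}

The singularities of $\Ch$ therefore belong to the torus action itself, and not to a choice made in constructing the model.

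\section{Singularities of the blow-ups of affine spaces}

\begin{defn}
Two germs of complex spaces, possibly non-reduced, have the same \emph{singularity type} if they become isomorphic after multiplication by smooth germs.
\end{defn}

\subsection{Independence of the embedding}
Let $R$ be the subscheme of an affine space $B$ defined by non-zero polynomials $f_1,\ldots,f_s$, and let $r\in R$. The deformation to the normal cone $D(B,R)$ is the closure in $B\times\C\times\C^s$ of the set of points $(b,u,f(b)/u)$, $u\neq0$. Denote by $\mathcal S(R,r)$ the set of singularity types of $D(B,R)$ at its points with $b=r$ and $u=0$. The next lemma expresses the invariance properties of normal cones which underlie~\cite{BF}.

\begin{lem}\label{cone}
\begin{itemize}
\item[a)] The set $\mathcal S(R,r)$ depends only on the singularity type of $(R,r)$.
\item[b)] The type of any point over $r$ of the blow-up of $B$ along $R$ belongs to $\mathcal S(R,r)$.
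\item[c)] Suppose that $df_i(r)\neq0$ for all $i$. Then every element of $\mathcal S(R,r)$ is the type of a point of this blow-up which lies over $r$, and at which each $f_i$ generates the exceptional ideal.
\end{itemize}
\end{lem}
\begin{proof}
a) The construction is local in the analytic topology of $B$. It does not depend on the generators, since a redundant generator only adds a coordinate which is a function of the others. Both $D(B\times\C,R\times\C)$ and $D(B\times\C,R\times0)$ are isomorphic to $D(B,R)\times\C$. It remains to recall that any embedding of a germ in a smooth germ is the product of its minimal embedding, which is unique up to isomorphism, with an embedding $0\in\C^e$.

b) Put $\lambda=f_i/u$. The part of $D(B,R)$ where $\lambda\neq0$ is the product of $\C^*$, with coordinate $\lambda$, and the chart of the blow-up on which $f_i$ generates the exceptional ideal. On this product $u=f_i/\lambda$, which vanishes over $r$.

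c) For a vector $\xi\in B$ we have $f_i(b+u\xi)/u=f_i(b)/u+\rho_i(b,u)$, where $\rho_i$ is a polynomial and $\rho_i(r,0)=df_i(r)(\xi)$. Hence $(b,u)\mapsto(b+u\xi,u)$ lifts to an automorphism of $D(B,R)$. For general $\xi$ it moves a given point over $(r,0)$ to a point at which all the coordinates $f_i/u$ are non-zero. Now use the description in b).
\end{proof}

\subsection{Realization of a given singularity}

\begin{lem}\label{tougeron}
Let $V\subset\A^a$ be a reduced closed subscheme over $\Q$ of pure codimension $c\geq1$. There is a closed subscheme $X\subset\A^a$ over $\Q$ with the following property. Every singular point $v\in V(\C)$ lies on $X$, and the type of $(V,v)$ occurs on the blow-up of $\C^a$ along $X$ at a point over $v$.
\end{lem}
\begin{proof}
Take general elements $f=(f_1,\ldots,f_c)$ of the ideal of $V$ and general linear coordinates, all over $\Q$. Put $\mathbf J=(\partial f_i/\partial x_j)_{i,j\leq c}$. Since $V$ is generically smooth, $\delta=\det\mathbf J$ vanishes on no component of $V$. Choose a polynomial $g$ which vanishes on the other components of $\{f=0\}$ and on no component of $V$. Put $h=g\delta$. Then $\{f=0,\ h\neq0\}$ is a smooth dense open subset of $V$. In particular, $h(v)=0$.

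Let $X$ be defined by $f_1,\ldots,f_c,h^2$. The chart of the blow-up on which $h^2$ generates the exceptional ideal is the closure $Y$ of
\[
\{(x,y)\in\C^a\times\C^c:\ f(x)=h(x)^2y,\ h(x)\neq0\}.
\]
For $s\in\C^c$ put $x'=x+h(x)g(x)\operatorname{adj}(\mathbf J(x))\,s$, where the added vector occupies the first $c$ coordinates. Taylor's formula gives
\[
f(x')=f(x)+h(x)^2\bigl(s+\sigma(x,s)\bigr),\qquad h(x')=h(x)\,\nu(x,s).
\]
Here $\sigma$ and $\nu$ are polynomial, $\sigma$ has order at least two in $s$, and $\nu(x,0)=1$. Put $y'=(s+\sigma)/\nu^2$.

The map $(x,s)\mapsto(x',y')$ fixes $(v,0)$, and its Jacobian matrix there is unipotent. So it is a local biholomorphism. Moreover,
\[
f(x')-h(x')^2y'=f(x),
\]
and $h(x')\neq0$ if and only if $h(x)\neq0$. Near $(v,0)$ it therefore carries $\{f=0,\ h\neq0\}\times\C^c$ onto the set whose closure is $Y$. Taking closures, we obtain $(Y,(v,0))\cong(V,v)\times(\C^c,0)$.
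\end{proof}

\section{Doubled configurations and charts on the Chow quotient}

Let $P_1,\ldots,P_l\in\C^2$ be distinct points which begin with a frame. Their \emph{realization scheme} $R_0$ parametrizes the configurations of $l$ points in the projective plane with the same frame and the same collinear triples. It is defined by the vanishing of the determinants of the collinear triples and the non-vanishing of the other determinants.

\begin{defn}
Let $m\geq4l+2$. A \emph{doubling} of $P_1,\ldots,P_l$ is a configuration $b_0\in B$ obtained as follows.
\begin{enumerate}
\item Add a general point $P_0$, and a general point $Q_i$ on each line $P_0P_i$, $1\leq i\leq l$.
\item List each of these $2l+1$ points twice. The two labels of one point are called \emph{twins}.
\item Add $m-4l-2$ general points.
\end{enumerate}
\end{defn}

Let $\N$ be the set of triples $J$ with $[J](b_0)=0$. Let $R\subset B$ be the subscheme defined by the polynomials $[J]$, $J\in\N$.

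\begin{lem}\label{doubling}
A Zariski neighbourhood of $b_0$ in $R$ is isomorphic to an open subscheme of $R_0\times\A^e$ for some $e$, compatibly with the projections to $R_0$. Moreover, $d[J](b_0)\neq0$ for all $J\in\N$.
\end{lem}
\begin{proof}
Let $a,a'$ be twins, and choose $x,x'$ so that $a,x,x'$ are not collinear. Near $b_0$, the determinants $[aa'x]$ and $[aa'x']$ generate the same ideal as the two coordinates of the difference of the points $a$ and $a'$. Modulo these ideals, the remaining equations are those of $R_0$ and the conditions that $Q_i$ lie on the line $P_0P_i$. So $P_0$, the positions of the $Q_i$ on their lines, and the points of step~3 are free parameters.

A triple in $\N$ either contains a pair of twins, or consists of three distinct collinear points. In the first case one of the twins is not a label of the frame. In the second case one of the three labels is not a label of the frame. Moving that point off the line through the other two changes $[J]$ to first order.
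\end{proof}

Let $Y$ be the open subset of the blow-up of $B$ along $R$ on which every $[J]$ with $J\in\N$ generates the exceptional ideal, and every other $[J]$ is invertible. By Lemmas~\ref{cone} and~\ref{doubling}, it has points over $b_0$. Fix $J_0\in\N$ and put $t=[J_0]$. On $Y$, each determinant is either invertible or $t$ times an invertible function. For $k=3$ the corresponding subdivision of the hypersimplex is the one given by the corank function of the matroid, as in~\cite{Sp}.

\begin{prop}\label{chart}
Let $y\in Y$ lie over $b_0$, and let $\varphi\in\Phi$ be general. Then the birational map $Y\times\Phi\dashrightarrow\Ch$ restricts to an isomorphism $\zeta$ of a Zariski neighbourhood of $(y,\varphi)$ onto an open subset of $\Ch$. It maps the points with $t=0$ to $\Ch\setminus F$.
\end{prop}
\begin{proof}
Denote the composition $Y\times\Phi\to B\times\Phi\to M$ again by $L$.

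\emph{Step 1. The map is regular at $(y,\varphi)$.} Consider a subspace of dimension $j\geq3$ occurring in $L$. It is spanned by the rows of $A$, padded with zeros, and by $j-3$ further rows. Laplace expansion gives
\[
p_I=\sum_J\pm[J]\,q_{I\setminus J},
\]
where $J$ runs through the triples in $I\cap\{1,\ldots,m\}$ and the $q_{I\setminus J}$ are minors of the further rows. There is at least one such triple. Put $\omega=0$ if one of these $[J]$ is invertible, and $\omega=1$ otherwise. The functions $[J]/t^\omega$ are regular, and not all of them vanish at $y$. The maximal minors of a generic matrix are linearly independent. Hence $p_I/t^\omega$ is non-zero at $y$ for general further rows. These rows are brought to the form prescribed by $\Phi$ by row operations and, for $G_{n,k}$, by rescaling the last $k-3$ columns. This multiplies $p_I$ by an invertible factor. So $p_I/t^\omega$ is non-zero at $(y,\varphi)$ for general $\varphi$.

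For flags it remains to consider $j=1,2$. A coordinate $p_i$ is a general linear combination of the entries of the $i$-th column of $A$, so it is non-zero. A coordinate $p_{ii'}$ is a general linear combination of $[ii'1]$, $[ii'2]$, $[ii'3]$. It is invertible if $i,i'$ are not twins, and it is $t$ times an invertible function if they are.

Lemma~\ref{extend} now gives a morphism $\zeta$ near $(y,\varphi)$. Put $Z=\zeta(y,\varphi)$ and $\OO=\OO_{\Ch,Z}$. The local ring of $Y\times\Phi$ at $(y,\varphi)$ dominates $\OO$ and has the same field of fractions. It is a localization of the ring generated by $\OO_{B\times\Phi,(b_0,\varphi)}$ and the ratios $[J]/t$, $J\in\N$. It therefore suffices to show that these generators lie in $\OO$.

\emph{Step 2. The functions on $B\times\Phi$.} Since $L(y,\varphi)\in|Z|$, Lemmas~\ref{slice} and~\ref{regular} give $\OO_{B\times\Phi,(b_0,\varphi)}\subset\OO$. In particular, $[J]$ is a unit of $\OO$ for $J\notin\N$.

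\emph{Step 3. The ratios.} For $J,J'\in\N$ write $J\sim J'$ if $[J]/[J']$ is a unit of $\OO$. We claim that
\begin{equation}\label{move}
oab\sim oac\quad\text{if both triples lie in $\N$ and $o$ is the twin of neither $b$ nor $c$.}
\end{equation}
No three of $P_0,\ldots,P_4$ are collinear. So one of them, with label $d$, lies on neither of the lines $ob$, $oc$. The cross-ratio~\eqref{cross} is then invertible at $(y,\varphi)$. By Corollary~\ref{crossreg}, it is a unit of $\OO$. Since $[ocd]$ and $[obd]$ are units of $\OO$ by Step~2, the claim follows.

By~\eqref{move}, all the triples containing a given pair of twins $a,a'$ are equivalent. Call their class the class of this point. Any other triple $abc\in\N$ consists of three distinct collinear points, and each of them has a twin. Taking $o=b$ in~\eqref{move}, we obtain $abc\sim aba'$. So $abc$ belongs to the class of each of its three points. Finally, the triples $P_0P_iQ_i$ show that the classes of all the doubled points coincide. Hence $[J]/t\in\OO$ for every $J\in\N$, and $\zeta$ is a local isomorphism.

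At a point with $t=0$, the cycle contains a point of $L(B\times\Phi)$ which lies outside $W$. By Lemma~\ref{slice}, its orbit has dimension $n-1$. Such a cycle is not of the form $\overline{Hw}$ with $w\in W$.
\end{proof}

\section{Singularities of the universal space of parameters}

We use Mn\"ev's theorem in Lafforgue's scheme-theoretic form~\cite[Th\'eor\`eme I.14]{Laf}. It states the following. For every affine scheme $X$ of finite type over $\Z$ there is a simple matroid of rank three, containing a frame, whose realization scheme $R_0$ is isomorphic to an open subscheme of some $X\times\A^e$ which projects onto $X$.

\begin{thm}\label{main}
Let $V$ be a reduced pure-dimensional variety defined over a number field. There is a number $m_0$ such that the singularity type of $V$ at each of its complex points occurs on $\Ch(M)$, whenever
\[
M=G_{n,k},\quad k\geq3,\quad n-k+3\geq m_0,\qquad\text{or}\qquad M=Fl_n,\quad n\geq m_0.
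\]
Conversely, every singularity type of $\Ch(M)$ is of this kind.
\end{thm}
\begin{proof}
The converse holds because $\Ch(M)$ is reduced, irreducible and defined over $\Q$.

Regard $V$ as a scheme over $\Q$. Its complexification then contains the given variety as an open and closed subset. Using a finite affine cover, we may assume that $V\subset\A^a$ has positive codimension. The smooth type occurs on $F$, so it suffices to treat a singular point $v$.

Let $X$ be the scheme of Lemma~\ref{tougeron}. Apply Mn\"ev's theorem to a model of $X$ over $\Z$. Let $l$ be the number of elements of the matroid, and put $m_0=4l+2$. This number does not depend on $v$. Choose a point of $R_0(\C)$ over $v$, that is, a configuration $P_1,\ldots,P_l$. Choose the line at infinity so that it misses these points, and let $b_0\in B$ be a doubling with $m=m(M)$ points.

By Lemma~\ref{doubling}, the germs $(R,b_0)$ and $(X,v)$ have the same type. By Lemma~\ref{tougeron} and Lemma~\ref{cone}\,a),\,b), the type of $(V,v)$ belongs to $\mathcal S(X,v)=\mathcal S(R,b_0)$. By Lemma~\ref{doubling} and Lemma~\ref{cone}\,c), it is the type of $Y$ at some point $y$ over $b_0$. Since $\Phi$ is smooth, Proposition~\ref{chart} shows that it is the type of $\Ch(M)$ at $\zeta(y,\varphi)$.
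\end{proof}

\begin{cor}
If $m(M)$ is large, then $\Ch(M)$ is not normal, not Cohen--Macaulay and not locally irreducible in the analytic topology. Any given normal singularity defined over a number field occurs on the normalization of $\Ch(M)$ for all large $m(M)$.
\end{cor}
\begin{proof}
These properties depend only on the singularity type. For the first statement, take for $V$ two planes in $\C^4$ which meet in one point. For the second, note that normalization does not change $\Ch(M)$ near a normal point.
\end{proof}

\begin{rem}
Every complex affine variety is homeomorphic to one defined over a number field~\cite{PR}. Thus, up to Euclidean factors, \emph{all} local topological types of pure-dimensional complex varieties occur on the smallest universal spaces of parameters.
\end{rem}

The same charts give the birational types of the divisors added to $F$.

\begin{prop}\label{divisor}
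Let $V$ be a smooth connected projective variety defined over a number field. If $m(M)$ is large, then $\Ch\setminus F$ contains a divisor which is birational to $V\times\C P^e$ for some $e$, and at whose general point $\Ch$ is smooth.
\end{prop}
\begin{proof}
Apply Mn\"ev's theorem to a model of an affine open subset of $V$, and take a doubling $b_0$ of a configuration over a point of $V$. By Lemma~\ref{doubling}, the scheme $R$ is smooth at $b_0$, and its component through $b_0$ is birational to the product of $V$ with an affine space. Hence $Y$ is smooth over a neighbourhood of $b_0$. There its divisor $t=0$ is open in a projective bundle over $R$. Since $\Phi$ is rational, Proposition~\ref{chart} completes the proof.
\end{proof}

\section{Homology of the universal spaces of parameters}

Universal spaces which are manifolds always exist. Indeed, any resolution of $\Ch$ which is an isomorphism over $F$ is one. We show that, for large $m(M)$, none of them has homology like that of $\overline{\mathcal M}_{0,n}$. Put $d=\dim_\C F$.

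\subsection{Closed manifolds}

\begin{thm}\label{top}
For every $g$ there is a number $m_0$ with the following property. If $m(M)\geq m_0$ and a closed orientable topological manifold $\F$ is a universal space of parameters for $M$, then $\dim H^j(\F;\Q)\geq2g$ for some odd $j$.
\end{thm}
\begin{proof}
Choose $f\in\Z[x,y]$ such that the affine curve $f=0$ is smooth, connected and of genus at least $g$. A Fermat curve will do.

\emph{Step 1. A ruler construction.} In this proof the frame consists of the horizontal and vertical points at infinity, the origin, and the point $(1,1)$. Let $P_5=(x,y)\in\C^2$. A step of the construction intersects two lines, each spanned by two earlier points. Using horizontal lines, vertical lines and the diagonal, we can place any coordinates already obtained in either position of a new point. We also obtain the point at infinity of the diagonal. The classical constructions of von Staudt then give the ring operations:
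\begin{itemize}
\item the line of slope $1$ through $(\alpha,0)$ meets the horizontal line of height $\beta$ at $(\alpha+\beta,\beta)$;
\item the line of slope $1$ through $(\alpha,\beta)$ meets the horizontal axis at $(\alpha-\beta,0)$;
\item the line through the origin and $(1,\alpha)$ meets the vertical line through $(\beta,0)$ at $(\beta,\alpha\beta)$.
\end{itemize}
We thus construct the point $(f(x,y),0)$. For all $(x,y)\in\C^2$, every line used is spanned by distinct points, and the two lines of each step are distinct.

\emph{Step 2. The centres.} Give each constructed point two labels, and use the first of them for spanning later lines. For each step impose two \emph{conditions}, one for each of its lines. The condition requires that both new labelled points lie on that line. At the end add three labelled points $X,X',X''$ and three more conditions:
\begin{itemize}
\item $X$ and $X'$ lie on the vertical line through the constructed point $(f,0)$;
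\item $X$ and $X''$ lie on the vertical axis;
\item $X$, $X'$ and $X''$ lie on the horizontal axis.
\end{itemize}
Let $m_0$ be the number of labels and $s$ the number of conditions. Let $U\subset(\C P^2)^{m_0-4}$ be the open set on which $P_5\in\C^2$ and all the spanning pairs are distinct. The $i$-th condition defines a subscheme $C_i\subset U$ by two determinants for $i<s$, and by three determinants for $i=s$.

Solve these equations one point at a time. Each labelled point after $P_5$ is cut out transversally by two of them, and one equation, $f(x,y)=0$, is left over. Hence $R=\bigcap C_i$ is closed in $U$ and isomorphic to the affine curve. The differentials of all the equations are independent along $R$. Shrinking $U$ to a Zariski neighbourhood of $R$, we may assume that the $C_i$ are smooth and meet transversally.

Let $\widetilde U$ be the fibre product over $U$ of the blow-ups along the $C_i$. It is smooth and irreducible, and its exceptional divisors $E_1,\ldots,E_s$ meet transversally. Their intersection $E$ is a bundle $\rho:E\to R$ with fibre $(\C P^1)^{s-1}\times\C P^2$.

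\emph{Step 3. The map from the Chow quotient.} Let $m(M)\geq m_0$. The ratios of the three homogeneous coordinates of a point of the configuration, taken with respect to the frame, are cross-ratios. By Corollary~\ref{crossreg}, at each point of $\Ch$ one of these coordinates divides the other two. So the first $m_0$ points define a surjective morphism $\Ch\to(\C P^2)^{m_0-4}$. Let $\Ch_U$ be the preimage of $U$.

Consider one condition, with its line spanned by the labels $o$ and $a$. At a point of $R$, all the labelled points which it puts on this line occupy one position. We may assume that this position differs from that of $o$. Some point of the frame, with label $o'$, is off the line. Then $[obo']$ is invertible for each label $b$ of the condition. So, for two such labels $b,c$, the ratio $[oab]/[oac]$ is a cross-ratio times an invertible function. After shrinking $U$ again, this holds near every point of $U$.

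By Corollary~\ref{crossreg}, the ideal of each $C_i$ becomes invertible on $\Ch_U$. We obtain a proper surjective morphism $\pi:\Ch_U\to\widetilde U$.

\emph{Step 4. The classes.} Let $\iota:E\to\widetilde U$ be the inclusion. For $\gamma\in H^1_c(R;\Q)$ put $\alpha_\gamma=\iota_*\rho^*\gamma\in H^{2s+1}_c(\widetilde U;\Q)$. The normal bundle of $E$ is the sum of the tautological line bundles of the factors of the fibre. Therefore
\[
\int_{\widetilde U}\alpha_\gamma\,\alpha_{\gamma'}\,[E_s]=\pm\int_R\gamma\,\gamma'.
\]
The form on the right has rank at least $2g$.

Let $\eta$ be a hyperplane class of $\Ch$, and let $e$ be the dimension of a general fibre of $\pi$. The classes $\pi^*\alpha_\gamma$ and $\pi^*(\alpha_{\gamma'}[E_s])\,\eta^e$ have compact support in $\Ch_U$, so they define classes on $\Ch$. The value of their product on $[\Ch]$ is the integral above, multiplied by the degree of a general fibre.

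The map $\kappa:\F\to\Ch$ of Proposition~\ref{minimal} is the identity on the dense open set $F$. Hence $\kappa^{-1}(F)=F$ and $\kappa_*[\F]=\pm[\Ch]$. So the pull-backs of our classes to $\F$ still have a pairing of rank at least $2g$. Thus $\dim H^{2s+1}(\F;\Q)\geq2g$.
\end{proof}

\subsection{Smooth projective varieties}
For algebraic compactifications of $F$, the additional homology appears in fixed low degrees. The argument counts divisors along a weak factorization, as in the work of Lin and Shinder~\cite{LS}.

\begin{thm}\label{alg}
Let $V$ be a smooth connected projective variety defined over a number field, and let $m(M)$ be large. Let $\F$ be a smooth projective compactification of the variety $F$ which is a universal space of parameters. Then
\[
h^{p+1,1}(\F)\geq h^{p,0}(V)\qquad\text{for all } p\geq1,
\]
and the torsion subgroup of $H^2(V;\Z)$ is isomorphic to a direct summand of $H^4(\F;\Z)$.
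\end{thm}
\begin{proof}
The graph of $\kappa$ is the closure of $F$ in $\F\times\Ch$. It maps bijectively and birationally to the smooth variety $\F$, so $\kappa$ is a morphism. Being proper and birational, $\kappa$ is an isomorphism over the general point of the divisor of Proposition~\ref{divisor}. Hence $\F\setminus F$ contains a divisor $E_V$ birational to $V\times\C P^e$.

Next we embed $F$ in $\C P^d$. For $G_{n,k}$, use the matrices $(E\,|\,A')$ in which the first row and the first column of $A'$ consist of ones. For $Fl_n$, use the upper unitriangular matrices with ones on the superdiagonal. In both cases $F$ is the complement in $\C^d$ to the zero sets of certain minors. A minor has degree at most one in each variable, and so do its irreducible factors. Therefore all the components of $\C P^d\setminus F$ are rational.

Let $(\beta,\beta')$ be one of the following pairs of invariants of smooth projective varieties:
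\begin{itemize}
\item $\beta=h^{p+1,1}$ and $\beta'=h^{p,0}$, where $p\geq1$;
\item the numbers of cyclic summands of a fixed prime power order in $H^4(\,\cdot\,;\Z)$ and in $H^2(\,\cdot\,;\Z)$.
\end{itemize}
In both cases $\beta'$ is a stable birational invariant which vanishes on rational varieties. We evaluate it on a divisor by means of any smooth projective model. By the blow-up formula, blowing up a smooth connected centre increases $\beta$ by the value of $\beta'$ on the centre. This equals its value on the exceptional divisor.

By the weak factorization theorem~\cite{AKMW}, the birational map between $\F$ and $\C P^d$ is a composition of such blow-ups and their inverses. Adding up the changes of $\beta$, and using $\beta(\C P^d)=0$, we obtain
\[
\beta(\F)=\sum_{E'\subset\F\setminus F}\beta'(E')-\sum_{E'\subset\C P^d\setminus F}\beta'(E'),
\]
where both sums run through the prime divisors. The second sum is zero. The first is at least $\beta'(E_V)=\beta'(V)$.
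\end{proof}

Every finite group is the fundamental group of a smooth projective variety defined over a number field~\cite{Se}. Moreover, the torsion of $H^2(V;\Z)$ is isomorphic to that of $H_1(V;\Z)$. Taking for $V$ such a variety, and then a curve of large genus, we obtain:

\begin{cor}
Let a finite abelian group and a number $g$ be given. For all large $m(M)$, every smooth projective universal space of parameters $\F$ has this group as a direct summand of $H^4(\F;\Z)$, and its third Betti number is at least $2g$.
\end{cor}

\end{document}
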